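\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}
\numberwithin{equation}{section}

\title[Invariant metrics near points of finite type]{Comparison of invariant metrics and distances near convexifiable points of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that near a convexifiable boundary point of finite type $m$ of a smoothly bounded pseudoconvex domain in $\C^n$, the Carath\'eodory and Kobayashi metrics coincide on a cone of almost tangential vectors whose aperture is a power of the boundary distance $\delta$. The extremal discs for these vectors are unique and are holomorphic retracts, and the analogous statements hold for pairs of points.

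If the Levi form has corank at most one, in particular if $n=2$, the aperture is $\epsilon\delta^{(m-2)/(m-1)}$, and this is optimal up to the constant. For $m=2$ it is the fixed aperture of Bracci, Forn\ae ss and Wold. We also show that this exponent fails in corank two.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$, $n\ge2$, be a bounded domain and let $\triangle$ be the unit disc. We write $g_C,g_K$ for the Carath\'eodory and Kobayashi metrics of $D$, and $d_C,d_K$ for the two distances. A holomorphic disc is {\sl extremal} for a tangent vector if it realizes $g_K$, and for a pair of points if it realizes the Lempert function. We call a holomorphic map $\varphi:\triangle\to D$ a {\sl Lempert disc} if
\begin{itemize}
\item[(1)] there is a holomorphic $F:D\to\triangle$ with $F\circ\varphi=\mathrm{id}$; thus $\varphi$ is a complex geodesic, its image is a holomorphic retract, and $g_C=g_K$, $d_C=d_K$ along it,
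\item[(2)] up to automorphisms of $\triangle$, it is the only extremal disc for each of its nonzero tangent vectors and each pair of its distinct points,
\item[(3)] it extends to an injective H\"older continuous map of $\overline\triangle$ which takes $b\triangle$ into $bD$.
\end{itemize}
By Lempert \cite{Lem1,Lem2}, all extremal discs of a smooth strongly convex domain are of this kind.

For $z$ near $bD$, let $\delta(z)$ be its distance to $bD$ and $\pi(z)$ the nearest boundary point. Split a vector at $z$ orthogonally as $v=v_N+v_T$, where $v_T\in T^\C_{\pi(z)}bD$. Bracci, Forn\ae ss and Wold \cite{BFW} showed that in a $C^3$ strongly pseudoconvex domain, and near a strongly pseudoconvex point of a worm domain, there is a Lempert disc through $z$ tangent to $v$ once $\delta(z)<\epsilon$ and $\|v_N\|<\epsilon\|v_T\|$. They proved the same for two nearby points with almost tangential difference. Their theorem builds on Huang \cite{Hu1}; see also \cite{BK,Kos}. It is now known near any $C^{2,\alpha}$ strongly pseudoconvex point of a bounded pseudoconvex domain which is $C^\infty$-smooth or has a Stein neighbourhood basis, and there are quantitative versions \cite{Hu2,KN,KNO}. Each of these results requires a nondegenerate Levi form. Our aim is to allow it to degenerate.

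We call $p\in bD$ {\sl convexifiable of type $m$} if $D$ is convex near $p$ in some local holomorphic chart, and the maximal order of contact of $bD$ with complex lines through $p$ in that chart is $m<\infty$. The strongly pseudoconvex points are those with $m=2$. In the next two theorems, all Euclidean quantities are computed in such a chart.

\begin{theorem}\label{thm1}
For each $m$ there is $\eta>0$ with the following property. Let $D\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary, let $p\in bD$ be convexifiable of type $m$, and put $\kappa=1-\frac1m-\eta$. Then there is $\epsilon>0$ such that:
\begin{itemize}
\item[a)] if $z\in D$, $\|z-p\|<\epsilon$ and
\begin{equation}\label{cone}
\|v_N\|<\epsilon\,\delta(z)^{\kappa}\|v_T\|,
\end{equation}
then there is a Lempert disc through $z$ tangent to $v$;
\item[b)] if $z,w\in D$ are within $\epsilon$ of $p$ and $v=w-z$ satisfies \eqref{cone}, then $z$ and $w$ lie on a Lempert disc.
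\end{itemize}
Both statements also hold with \eqref{cone} replaced by
\begin{equation}\label{cone2}
\|v_N\|<\epsilon\,\delta(z)^{1-\eta}g_K(z,v_T).
\end{equation}
\end{theorem}

The unit normal has Kobayashi length comparable to $1/\delta$. So \eqref{cone2} excludes only those vectors whose tangential part is shorter than their normal part, in the Kobayashi metric, by a factor of order $\delta^\eta$. When at most one Levi eigenvalue vanishes we find the exact exponent.

\begin{theorem}\label{thm2}
If moreover the Levi form at $p$ has corank at most one, then a) and b) hold with
\[
\kappa=\frac{m-2}{m-1}.
\]
\end{theorem}

For $m=2$ this is the theorem of \cite{BFW} for smooth domains. A change of chart alters $\|v_N\|$ only by a bounded factor and a term $O(\delta\|v\|)$. Hence a) does not depend on the chart, and compactness gives the following.

\begin{corollary}
Let $D\subset\C^2$ be a smoothly bounded domain all of whose boundary points are convexifiable of type at most $m$. There is $\epsilon>0$ such that $g_C(z,v)=g_K(z,v)$ whenever $\delta(z)<\epsilon$ and $\|v_N\|<\epsilon\,\delta(z)^{(m-2)/(m-1)}\|v_T\|$.
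\end{corollary}

In Theorem \ref{thm2} the exponent cannot be lowered and the hypothesis on the corank cannot be removed.

\begin{theorem}\label{thm3}
In each of the following cases there are a bounded pseudoconvex domain $D\subset\C^n$ with $C^\infty$ boundary, convex near a boundary point $p$ of type $m$, and sequences $z_k\to p$ and $v_k\ne0$ with
\[
\|(v_k)_N\|\le C\delta(z_k)^{\kappa}\|(v_k)_T\|,\qquad g_C(z_k,v_k)<g_K(z_k,v_k).
\]
\begin{itemize}
\item[(i)] $n\ge2$, $m\ge4$ is even, the Levi corank at $p$ is one, and $\kappa=\frac{m-2}{m-1}$.
\item[(ii)] $n=3$, $m\ge12$ is divisible by $4$, and $\kappa$ is some number larger than $\frac{m-2}{m-1}$.
\end{itemize}
\end{theorem}

We do not determine the best exponent in corank two or more. The proofs of Theorems \ref{thm1} and \ref{thm2} rest on a regularity theorem for complex geodesics.

\begin{theorem}\label{thm4}
Let $W\subset\C^n$ be a smoothly bounded convex domain of type at most $m$, and let $d>0$. The complex geodesics $\varphi$ of $W$ with $\delta(\varphi(0))\ge d$ form a bounded set in $C^{\gamma}(\overline\triangle)$, where $\gamma=\frac1m+\eta$ and $\eta=\eta(m)>0$. If the Levi corank is at most one on $bW$, this holds with $\gamma=\frac1{m-1}$.
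\end{theorem}

H\"older continuity of these geodesics goes back to Mercer \cite{Mer}; see also \cite{Bha}. The usual argument gives the exponent $1/m$, and at that exponent one cannot tell tangential vectors from normal ones. Arosio and Fiacchi \cite{AF} studied the normal derivative at the endpoint of a fixed geodesic. We need estimates which have a rate and are uniform over all geodesics.

The division into small and large geodesics follows \cite{Hu1,BFW}, and the winding number construction of left inverses is Lempert's. We also use the description of smooth convex functions from \cite{BNW}, the construction of peak functions from Kohn's theorem as in \cite{HS}, and a self-improvement argument in the style of Gehring \cite{Geh}. Our support functions are a crude version of those in \cite{DF}.

\section{The Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

Here we reduce both theorems to Proposition \ref{large}, which is proved in Sections \ref{decay} and \ref{sharp}. Until the end of Section \ref{sharp}, $W$ is a smoothly bounded convex domain of type at most $m$, and $K=2m$. A dot denotes the complex bilinear pairing.

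\subsection{Convex functions}
Compose the Minkowski functional of $W$ with a smooth nondecreasing convex function which is constant near $0$, affine near $\infty$, and has value zero and positive second derivative at $1$. This gives a smooth convex defining function $\rho$ on $\C^n$ whose derivatives of each positive order are bounded. Let $d^j\rho_a(X)$ be the $j$th derivative of $t\mapsto\rho(a+tX)$ at $0$. Then $d^2\rho_a(X)\gtrsim(d\rho_a(X))^2$ for $a\in bW$. Fix $M\ge1$ with $|d^K\rho_a(X)|\le M\|X\|^K$ and put
\[
B_a(X)=\rho(a+X)-\rho(a)-d\rho_a(X),\qquad H_a(X)=B_a(X)+M\|X\|^K.
\]
We have $0\le B_a(tX)\le B_a(X)$ for $0\le t\le1$. Taylor's formula and the equivalence of norms on polynomials give
\begin{equation}\label{bnw}
H_a(X)\approx\sum_{j=2}^{K-1}|d^j\rho_a(X)|+M\|X\|^K,
\end{equation}
with constants depending only on $K$.

Call a nonnegative convex $C^1$ function $H$ on a complex vector space {\sl admissible} if $H(0)=0$ and
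\begin{equation}\label{adm}
C_0^{-1}s^2H(X)\le H(\pm sX)\le C_0s^KH(X)\qquad(s\ge1).
\end{equation}
By \eqref{bnw}, each $H_a$ is admissible with $C_0=C_0(K)$. For admissible $H$ we put $E(X)=\max_{|\lambda|\le1}H(\lambda X)$, and $E_a$ denotes the function associated with $H_a$. Then $E$ is convex and satisfies \eqref{adm}, and $H(X+Y)\lesssim H(X)+H(Y)$, and likewise for $E$. Moreover
\begin{equation}\label{grad}
|\partial H(Y)\cdot X|\lesssim e+e^{1/K}H(Y)^{1-1/K}\qquad\text{if }E(X)\le e.
\end{equation}
Indeed, $s\,dH_Y(uX)\le H(Y+suX)\lesssim H(Y)+s^Ke$ for $|u|=1$ and $s\ge1$, and we take $s^K=1+H(Y)/e$.

With $Y=b-a$ we have $B_b(X)+B_b(-X)\le B_a(Y+X)+B_a(Y-X)$. This and \eqref{grad} give
\begin{equation}\label{engulf}
E_b(X)+|(\partial\rho(b)-\partial\rho(a))\cdot X|\lesssim E_a(X)+E_a(b-a).
\end{equation}
Finally, by \eqref{bnw}, the type assumption and compactness,
\begin{equation}\label{type}
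\|X\|^m\lesssim E_a(X)+|\partial\rho(a)\cdot X|^m\qquad(a\in bW).
\end{equation}

\subsection{Complex geodesics}
We use the following known facts about $W$; see \cite{Lem1,RW,Aba,JP}. Every nonzero tangent vector and every pair of points lies on a complex geodesic. For a complex geodesic $\varphi$ there is a map $\tilde\varphi$ of class $H^1$ whose boundary value at almost every $\lambda\in b\triangle$ is a positive multiple of $\lambda\,\partial\rho(\varphi(\lambda))$. Also
\begin{gather}
\tfrac12\log\frac{\delta(x)}{\delta(y)}\le d_K(x,y)\le\log\Big(1+\frac{C\|x-y\|}{\sqrt{\delta(x)\delta(y)}}\Big),\label{dist}\\
g_K(x,v)\gtrsim\|v\|\,\delta(x)^{-1/m}.\label{met}
\end{gather}
The upper bound in \eqref{dist} is from \cite{NA}, and for \eqref{met} see \cite{Mer}. Let $\G_d$ be the set of complex geodesics with $\delta(\varphi(0))\ge d$.

\begin{lemma}\label{basic}
Uniformly for $\varphi\in\G_d$ we have $\delta(\varphi(\lambda))\approx1-|\lambda|$ and
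\[
|\lambda-\lambda'|\lesssim\|\varphi(\lambda)-\varphi(\lambda')\|\lesssim|\lambda-\lambda'|^{1/m}.
\]
There is a holomorphic map $\psi$, uniformly bounded in $C^{1/m}(\overline\triangle)$, with
\begin{equation}\label{psi}
\psi(\lambda)=\frac{\lambda\,\partial\rho(\varphi(\lambda))}{\partial\rho(\varphi(\lambda))\cdot(\varphi(\lambda)-\varphi(0))}\qquad(\lambda\in b\triangle).
\end{equation}
Furthermore, the diameter of a complex geodesic tends to $0$ with $\max\delta\circ\varphi$.
\end{lemma}

\begin{proof}
Put $d_0=\delta(\varphi(0))$. By \eqref{dist},
\[
d_0(1-|\lambda|)/2\le\delta(\varphi(\lambda))\le C(1-|\lambda|)/d_0.
\]
By \eqref{met}, $\|\varphi'(\lambda)\|\le C\delta(\varphi(\lambda))^{1/m}/(1-|\lambda|)$, which gives the H\"older bound. If $d_0=\max\delta\circ\varphi$, integration along radii bounds the diameter by $Cd_0^{1/m}\log(2+1/d_0)$. The Poincar\'e distance $k$ of $\lambda$ and $\lambda'$ satisfies
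\[
e^k-1\ge\sinh k=\frac{|\lambda-\lambda'|}{\sqrt{(1-|\lambda|^2)(1-|\lambda'|^2)}},
\]
so \eqref{dist} gives the lower bound.

The $H^1$ function $\tilde\varphi\cdot(\varphi-\varphi(0))/\lambda$ has positive real part, hence is outer. Dividing $\tilde\varphi$ by it gives a map of the Smirnov class with boundary values \eqref{psi}. By convexity the real part of the denominator in \eqref{psi} is at least $|\rho(\varphi(0))|/2$. So the boundary values are bounded in $C^{1/m}$, and therefore so is $\psi$.
\end{proof}

\subsection{Small geodesics}
Let $D$ and $p$ be as in Theorem \ref{thm1}. In the given chart choose a convex local defining function. Add to it $\vartheta(\|x-p\|^2)$, where $\vartheta$ is smooth and convex, vanishes on a short interval $[0,r]$, and increases rapidly beyond it. This produces a smoothly bounded convex domain $W\subset D$ which agrees with $D$ near $p$ and is strongly convex at the new boundary points. For small $r$ it has type at most $m$, and it has Levi corank at most one if this is so at $p$.

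\begin{proposition}\label{small}
Every complex geodesic of $W$ contained in a sufficiently small neighbourhood of $p$ is a Lempert disc of $D$.
\end{proposition}

\begin{proof}
The boundary may contain real segments, so we first construct strict support functions. By convexity, $V=\{X:B_p(tX)=O(t^{m+1})\}$ is a real subspace. It lies in $\ker d\rho_p$, so by the type assumption it contains no complex line. Choose linear coordinates with $V\subset\R^n$ and let $Q(X)=(\sum X_i^2)^m$. In a conic neighbourhood of $V$ we have $\re(\tau Q(X))\gtrsim\|X\|^{K}$ for complex $\tau$ near $1$. Outside that neighbourhood, \eqref{bnw} gives $B_a(X)\gtrsim\|X\|^m$ for $a$ near $p$ and small $X$. Thus, for $a\in bW$ and $x\in\overline W$ near $p$ and $\tau$ near $1$,
\begin{equation}\label{supp}
\re\big(2\partial\rho(a)\cdot(x-a)-\tau Q(x-a)\big)\le-c\|x-a\|^{K}.
\end{equation}

Put $L(x)=2\partial\rho(p)\cdot(x-p)-Q(x-p)$, and let $\chi\ge0$ be a cutoff function with small support, equal to $1$ near $p$. The form $\overline\partial\chi/L$ is closed and smooth on $\overline D$. By Kohn's theorem (\cite{Koh}, \cite[Theorem 6.1.1]{CS}) it equals $\overline\partial u$ with $u\in C^\infty(\overline D)$. We may assume $\re u\ge1$. Then $h=(\chi/L-u)^{-1}$ is holomorphic on $D$, and $\re h$ is bounded above by a negative constant outside each neighbourhood of $p$. Near $p$ we have $h=\upsilon L$, where $\upsilon=(1-uL)^{-1}$ is smooth up to the boundary and $\upsilon(p)=1$.

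Fix a vector $X_0$ with $\partial\rho(p)\cdot X_0=1$, and let $\varphi$ be a geodesic of $W$ close to $p$. By \eqref{psi}, $\psi\cdot X_0$ has winding number one on $b\triangle$. Define
\[
L_\lambda(x)=\frac{2\psi(\lambda)\cdot(x-\varphi(\lambda))}{\psi(\lambda)\cdot X_0}-Q(x-\varphi(\lambda)),\qquad
T(x,\lambda)=h(x)+J_{\varphi(\lambda)}[\upsilon(L_\lambda-L)](x).
\]
Here $J_a$ is the holomorphic Taylor polynomial of degree $K$ at $a$, taken in the \emph{global} coordinates of $\C^n$. The function $\widetilde T=(\psi(\lambda)\cdot X_0)\,T$ is continuous on $D\times\overline\triangle$ and holomorphic on $D\times\triangle$, and $\widetilde T(\varphi(\lambda),\lambda)=0$.

Let $\lambda\in b\triangle$, $a=\varphi(\lambda)$ and $\tau=\partial\rho(a)\cdot X_0$. Then $\tau L_\lambda$ is the function in \eqref{supp}, and
\[
T(x,\lambda)=\upsilon(x)L_\lambda(x)+O(\|x-a\|^{K+1})
\]
near $p$, uniformly in $\varphi$. So there is a fixed neighbourhood $U$ of $p$ such that $|T/(\tau L_\lambda)-1|\le1/2$ on $D\cap U$ whenever $\varphi$ is close to $p$. As $\varphi$ shrinks to $p$, the coefficients of $L_\lambda-L$ tend to $0$, so $T\to h$ uniformly on $D\setminus U$. Consequently, if $\varphi$ is close enough to $p$,
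\begin{equation}\label{T}
T(x,\lambda)\notin[0,\infty),\qquad|T(x,\lambda)|\gtrsim\|x-\varphi(\lambda)\|^{K}\qquad\text{on }D\times b\triangle.
\end{equation}
By the argument principle $\widetilde T(x,\cdot)$ has exactly one zero $F(x)\in\triangle$. The function $F$ is holomorphic and $F\circ\varphi=\mathrm{id}$. This proves (1), and (3) follows from Lemma \ref{basic}.

If $f$ is another extremal disc as in (2), then $F\circ f$ is an automorphism by the Schwarz lemma. So we may assume $F\circ f=\mathrm{id}$, that is, $\widetilde T(f(\lambda),\lambda)=0$. The functions $\widetilde T(x,\cdot)$, $x\in D$, are equicontinuous. Hence \eqref{T} gives $f(s\lambda)\to\varphi(\lambda)$ as $s\to1$ for every $\lambda\in b\triangle$, and $f=\varphi$.
\end{proof}

\subsection{Large geodesics}

\begin{proposition}\label{large}
Let $\gamma$ be either exponent in Theorem \ref{thm4}, under the corresponding hypothesis. For each $d>0$ there is $c>0$ with the following property. Let $\varphi\in\G_d$ and $x=\varphi(\lambda)$ with $\delta(x)<c$. Let $v=\varphi'(\lambda)$, or $v=x'-x$ with $x'\in\varphi(\triangle)$ and $0<\|x'-x\|<c$. Then, with $g_K$ the metric of $W$,
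\[
\|v_N\|\ge c\,\delta(x)^{1-\gamma}\|v\|,\qquad\|v_N\|\ge c\,\delta(x)^{1-\eta}g_K(x,v_T).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm2}]
Let $\varphi$ be a complex geodesic of $W$ through the given data, parametrized so that $\delta\circ\varphi$ is maximal at $0$. By Lemma \ref{basic} and Proposition \ref{small} there is $d>0$ such that, for small $\epsilon$, either $\varphi$ is a Lempert disc of $D$ or $\varphi\in\G_d$. The Kobayashi metric of $D$ is at most that of $W$. So for small $\epsilon$, Proposition \ref{large} shows that the second case is incompatible with \eqref{cone}, where $\kappa=1-\gamma$, and with \eqref{cone2}.
\end{proof}

\section{A decay lemma for holomorphic discs}\label{decay}

Let $\HH$ be the upper half-plane, $P[\cdot]$ its Poisson integral, and $\A$ the class of maps continuous on $\overline\HH$ and holomorphic on $\HH$.

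\subsection{The lemma}
Let $H$ be admissible and let $f\in\A$ be bounded with $f(0)=0$. Suppose that the measure $d\nu=H(f(t))t^{-2}dt$ on $\R$ is finite. Put $\theta=1/(2K)$ and
\[
\mu_f(r)=\int\min(|t|/r,\,r/|t|)^\theta\,d\nu(t).
\]

\begin{lemma}\label{size}
If $|\zeta-ir|\le r/2$, then
\[
E(f(\zeta))\lesssim r\mu_f(r),\qquad P[H(f)^{1-1/K}](\zeta)\lesssim(r\mu_f(r))^{1-1/K},
\]
with constants depending only on $K$ and $C_0$.
\end{lemma}

\begin{proof}
Let $e>r\mu_f(r)$ and $I_l=\{2^lr\le|t|\le2^{l+1}r\}$ for $l\in\mathbb Z$. By Jensen's inequality, the mean of $(H(f)/e)^s$ over $I_l$ is $O(2^{s(l+\theta|l|)})$ for $0<s\le1$. The harmonic measure of $I_l$ at $\zeta$ is $O(2^{-|l|})$, and $(1+\theta)(1-1/K)<1$. Summing gives the second estimate.

Let $\ell$ be a complex linear functional with $\re\ell\le1$ on the convex set $\{H\le e\}$. By \eqref{adm}, $|\re\ell|\lesssim(H/e)^{1/2}+(H/e)^{1/K}$. Since $f(0)=0$, the Schwarz formula reads
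\[
\ell(f(\zeta))=\frac1{\pi i}\int\re\ell(f(t))\,\frac{\zeta}{t(t-\zeta)}\,dt.
\]
The absolute value of the kernel has integral $O(\min(1,2^{-l}))$ over $I_l$. The bounds on the means now give absolute convergence and $|\ell(f(\zeta))|\le C$. By the separation theorem, $H(\lambda f(\zeta)/C)\le e$ for $|\lambda|\le1$. This is the first estimate.
\end{proof}

\begin{lemma}\label{gehring}
Suppose in addition that $\nu(\R)\le C_1$, that $\|f(\zeta)\|\le C_1\min(1,|\zeta|^\alpha)$ with $0<\alpha<1$, and that there is a bounded $\xi\in\A$ with
\[
\|\xi(t)-\partial H(f(t))\|\le C_1\min(1,|t|)\qquad(t\in\R).
\]
Then $\mu_f(r)\le Cr^{\beta}$. Here $\beta\in(0,\theta/2]$ depends only on $K,C_0,\alpha$, and $C$ depends also on $C_1$.
\end{lemma}

\begin{proof}
Constants called $C'$ depend only on $K$ and $C_0$. Put $G=\xi\cdot f$. By convexity $H(X)\le2\re(\partial H(X)\cdot X)\le H(2X)$. So on $\R$,
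\begin{equation}\label{G}
\tfrac12H(f)-C\min(1,|t|^{1+\alpha})\le\re G\le C'H(f)+C\min(1,|t|^{1+\alpha}).
\end{equation}
Write $\xi(ir)=P[\xi](ir)$ and apply \eqref{grad} and Lemma \ref{size} with $X=f(ir)$. The error term contributes $O(r^{1+\alpha}\log(2/r))$, and we obtain
\[
|G(ir)|\le C'r\mu_f(r)+Cr^{1+\alpha/2}\qquad(r\le1).
\]
By dominated convergence $\mu_f(r)\to0$ as $r\to0$. Letting $r\to0$ in
\[
\frac{\pi\re G(ir)}r=\int\frac{\re G(t)}{t^2+r^2}\,dt
\]
therefore gives $\int\re G(t)\,t^{-2}dt=0$. Subtracting the two identities, we find
\[
\int\frac{\re G(t)}{t^2}\,\frac{r^2}{t^2+r^2}\,dt=-\frac{\pi\re G(ir)}r.
\]
Together with \eqref{G} this yields
\begin{equation}\label{reverse}
\nu([-r,r])\le C'\mu_f(r)+Cr^{\alpha/2}\qquad(r\le1).
\end{equation}

Let $\beta\le\min(\theta/2,\alpha/4)$, and put $I_s=\int\max(|t|,s)^{-\beta}d\nu$ for $0<s<1$. Integrate \eqref{reverse} against $r^{-\beta-1}dr$ over $[s,1]$. By Fubini's theorem the left side gives at least $(I_s-C_1)/\beta$, and the right side at most $C'I_s+C$. Choose $\beta$ with $C'\beta\le1/2$. Then $I_s$ is bounded independently of $s$, so $\int|t|^{-\beta}d\nu\le C$. Finally $\mu_f(r)\le r^\beta\int|t|^{-\beta}d\nu$.
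\end{proof}

\subsection{Estimates along a geodesic}
Let $\varphi\in\G_d$; constants may now depend on $W$ and $d$. Put
\[
\Phi(\zeta)=\varphi(e^{i\zeta}),\quad a=\Phi(0),\quad Z=\Phi-a,\quad\omega=-2i\,\partial\rho(a)\cdot Z.
\]
Then $\im\omega\ge0$ on $\HH$, and $\im\omega=B_a(Z)$ on $\R$. Since $\G_d$ is invariant under rotations, every estimate proved at $0$ holds at all real points. Let $\beta$ be given by Lemma \ref{gehring} for $\alpha=1/m$, and set
\[
q=1+\beta\le3/2,\qquad\eta=\beta/K.
\]
These numbers depend only on $m$. Finally put
\[
\xi_0(\zeta)=\big(\partial\rho(a)\cdot(a-\varphi(0))\big)\,\psi(e^{i\zeta})\big|_{T_a^\C bW}.
\]

\begin{proposition}\label{est}
For $\zeta\in\overline\HH$ and $t\in\R$,
\begin{gather}
E_a(Z(\zeta))\lesssim|\zeta|^q,\qquad|\omega(\zeta)|\lesssim|\zeta|,\label{main}\\
\big\|\xi_0(t)-\partial\rho(\Phi(t))|_{T_a^\C bW}\big\|\lesssim H_a(Z(t))+t^2.\label{dual}
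\end{gather}
Moreover $\omega(\zeta)=c_0\zeta+o(|\zeta|)$ as $\zeta\to0$, uniformly in $\varphi$, where $c_0\approx1$.
\end{proposition}

\begin{proof}
{\sl Step 1.} Let $a_y=\pi(\Phi(iy))$. The positive harmonic function $-d\rho_{a_y}(\Phi-a_y)$ is $O(y)$ at $iy$, by Lemma \ref{basic}. The Poisson formula and Fatou's lemma give $\int B_a(Z(t))t^{-2}dt\lesssim1$. Also $\|Z(t)\|^K\lesssim\min(1,t^2)$. So Lemma \ref{size} applies to $Z$ and $H_a$, and $\mu_Z\lesssim1$. The Schwarz formula
\begin{equation}\label{schwarz}
\omega(\zeta)=\frac1\pi\int\im\omega(t)\,\frac\zeta{t(t-\zeta)}\,dt
\end{equation}
shows that $|\omega(\zeta)|\lesssim|\zeta|$ when $\im\zeta\ge|\re\zeta|$.

{\sl Step 2.} Suppose that $\mu_Z(r)\lesssim r^{s-1}$ at all real points, for some $s\in[1,2]$. We claim that $E_a(Z(\zeta))\lesssim|\zeta|^s$ on $\overline\HH$. By \eqref{engulf}, $E_x(y-x)$ is symmetric in $x,y$ and satisfies the triangle inequality, both up to constants. Lemma \ref{size} bounds it by $Cr^s$ for the images of $t\in\R$ and $\zeta'$ whenever $|\zeta'-t-ir|\le r/2$. One can go from $0$ to $\zeta$ by a bounded number of such steps with $r\le|\zeta|$, and the claim follows. In particular it holds for $s=1$.

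Now let $t\in\R$, $b=\Phi(t)$ and $x=\Phi(t+i|t|)$. Then
\[
\partial\rho(a)\cdot(b-a)=\partial\rho(a)\cdot(x-a)-\partial\rho(b)\cdot(x-b)+(\partial\rho(b)-\partial\rho(a))\cdot(x-b).
\]
The first two terms are $O(|t|)$ by Step 1, and so is the third by \eqref{engulf} and the claim. Thus $|\omega(t)|\lesssim|t|$. The maximum principle extends this to $\overline\HH$.

{\sl Step 3.} The function $B_a$ is nonnegative with bounded Hessian, so
\[
\|\partial\rho(b)-\partial\rho(a)\|^2\lesssim B_a(b-a).
\]
Hence the denominator in \eqref{psi} changes by $O(H_a(Z(t))^{1/2}+|t|)$ between $0$ and $t$. The restriction of $\partial\rho(\Phi(t))$ to $T_a^\C bW$ is $O(H_a(Z(t))^{1/2})$. This proves \eqref{dual}.

Let $f$ be the orthogonal projection of $Z$ to $T_a^\C bW$, and let $H$ be the restriction of $H_a$ to this space. Then $\|Z-f\|\lesssim\min(1,|t|)$ on $\R$. So each of $H(f)$ and $H_a(Z)$ is bounded by a constant times the other, plus $C\min(1,t^2)$. By \eqref{dual} and Step 2,
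\[
\|\xi_0(t)-\partial H(f(t))\|\lesssim|t|+\|f(t)\|^{K-1}\lesssim|t|\qquad(|t|\le1).
\]
Lemma \ref{gehring} gives $\mu_f(r)\lesssim r^\beta$. Therefore $\mu_Z(r)\lesssim r^\beta$, and Step 2 with $s=q$ proves \eqref{main}.

{\sl Step 4.} Let $c_0=\frac1\pi\int\im\omega(t)\,t^{-2}dt$. Then $c_0\lesssim1$, and $c_0y\ge\im\omega(iy)\gtrsim\delta(\Phi(iy))\approx y$ for small $y$. By \eqref{schwarz} and \eqref{main}, for small $\zeta$,
\[
|\omega(\zeta)-c_0\zeta|\lesssim\int\frac{\min(1,|t|^q)\,|\zeta|^2}{t^2|t-\zeta|}\,dt\lesssim|\zeta|^q\log\frac{2|\zeta|}{\im\zeta}.
\]
This is $o(|\zeta|)$ if $\im\zeta\ge|\zeta|^K$. Otherwise, moving $\zeta$ up by $|\zeta|^K$ changes $\omega$ by $O(|\zeta|^2)$, by H\"older continuity.
\end{proof}

By \eqref{type} and \eqref{main}, $\|Z(\zeta)\|\lesssim|\zeta|^{q/m}$. As $q/m\ge1/m+\eta$, the first part of Theorem \ref{thm4} follows. The second part is proved in Section \ref{sharp}, which does not use Proposition \ref{large}.

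\begin{proof}[Proof of Proposition \ref{large}]
After a rotation $x=\Phi(iy)$, with $y\approx\delta:=\delta(x)$. In the case of two points write $x'=\Phi(\zeta)$, where $|\zeta-iy|\lesssim\|x'-x\|$ by Lemma \ref{basic}. In the other case put $\zeta=iy$. Then $r=y+|\zeta-iy|$ is small, and
\[
X=r\,\frac{Z(\zeta)-Z(iy)}{\zeta-iy}\qquad(X=yZ'(iy)\text{ if }\zeta=iy)
\]
is a complex multiple of $v$. We have
\[
\|X\|\lesssim r^\gamma,\qquad E_a(X)\lesssim r^q,\qquad|\partial\rho(a)\cdot X|\approx r.
\]
If $|\zeta-iy|\ge y/4$, this is immediate from Theorem \ref{thm4} and Proposition \ref{est}. Otherwise it follows from the same results, the Cauchy formula on the circle of radius $y/2$ about $iy$, and the convexity of $E_a$.

Let $b=\pi(x)$. Then $E_a(b-a)\lesssim r^q+\delta^2\lesssim r^q$. So \eqref{engulf} gives $E_b(X)\lesssim r^q$ and $\|X_N\|\approx r$. Hence $\|v_N\|/\|v\|\gtrsim r^{1-\gamma}\gtrsim\delta^{1-\gamma}$.

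Next let $Y=\delta X/\|X_N\|$. By \eqref{adm}, $E_b(Y)\lesssim(\delta/r)^2r^q\lesssim\delta^q$. Since $\|Y_N\|=\delta$, also $E_b(Y_T)\lesssim\delta^q$. As $q=1+K\eta$, for small $c_1>0$ we get $E_b(c_1\delta^{-\eta}Y_T)\lesssim c_1\delta$. For complex tangent $X'$,
\[
\rho(x+X')\le-c\delta+C\delta^2+CE_b(X').
\]
So the disc $x+c_1\delta^{-\eta}\triangle\,Y_T$ lies in $W$. Thus $g_K(x,Y_T)\lesssim\delta^\eta$, which is the second assertion.
\end{proof}

\section{The sharp H\"older exponent}\label{sharp}

In this section the Levi corank is at most one on $bW$. We must prove that $\|Z(\zeta)\|\lesssim|\zeta|^{1/(m-1)}$.

\subsection{Reduction to one variable}
Take an orthonormal eigenbasis of the Levi form on $T^\C_abW$. Let $e$ be the vector with the smallest eigenvalue, or any of the vectors if $m=2$. The remaining eigenvalues are uniformly positive. Write $Z=fe+Y$ with $Y\perp e$. By \eqref{bnw}, the Levi form of $\rho$ at $a$ is bounded by $CE_a$. So \eqref{main} gives
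\begin{equation}\label{Y}
\|Y(\zeta)\|\lesssim|\zeta|^{q/2},\qquad E_a(f(\zeta)e)\lesssim|\zeta|^q.
\end{equation}

Put $H(X)=H_a(Xe)$ for $X\in\C$, and $u(x)=\partial\rho(x)\cdot e$. For a unit vector $e'\in\C e$, the function $x\mapsto d^2\rho_x(e')$ is nonnegative with bounded Hessian. Its gradient is therefore $O(d^2\rho_x(e')^{1/2})$. On the segment from $a$ to $a+fe$ we have $|f|^2d^2\rho_x(e')\lesssim E_a(fe)$, by \eqref{bnw} and \eqref{engulf}. Polarizing and integrating along the segment, we get $\|du_{a+fe}-du_a\|\lesssim E_a(fe)^{1/2}$. Taylor's formula and \eqref{Y} now give, for $|t|\le1$,
\[
u(\Phi(t))=\partial H(f(t))+du_a(Y(t))+O(|t|^q).
\]
Since $e$ is an eigenvector, the antilinear part of $du_a(Y)$ is a bounded multiple $c'\overline\omega$ of $\overline\omega$. On $\R$ we have $\overline\omega=\omega+O(|t|^q)$. Let $\ell$ be the complex linear part of $du_a$, and put $\xi=\xi_0\cdot e-\ell(Y)-c'\omega$. Using \eqref{dual}, we arrive at the following situation.

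The functions $f,\xi\in\A$ are uniformly bounded in $C^{1/m}(\overline\HH)$, they vanish at $0$, and
\begin{equation}\label{R}
\mathcal R(t):=\xi(t)-\partial H(f(t))=O(\min(1,|t|^q))\qquad(t\in\R).
\end{equation}
The function $H$ is convex with locally uniformly bounded derivatives. Let $H_j$ be its homogeneous Taylor term of degree $j$, and put
\[
\Lambda_j=\max_{|X|=1}|H_j(X)|,\qquad\Lambda(s)=\sum_{j=2}^m\Lambda_js^{j-1}.
\]
By the type assumption $\Lambda(s)\gtrsim s^{m-1}$ for bounded $s$. Set
\[
S(r)=\max_{|\zeta|\le r}|f(\zeta)|,\qquad\Gamma(r)=\frac{\Lambda(S(r))}r,\qquad\Gamma^*(r)=\sup_{r'\ge r}\Gamma(r').
\]

\begin{proposition}\label{bounded}
The function $\Gamma$ is uniformly bounded.
\end{proposition}

This gives $|f(\zeta)|\lesssim|\zeta|^{1/(m-1)}$. If $m>2$, then \eqref{Y} gives the same bound for $Y$. If $m=2$, we apply the result to each vector of the eigenbasis and use $|\omega|\lesssim|\zeta|$. Thus Proposition \ref{bounded} completes the proof of Theorem \ref{thm4}.

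\subsection{Outline of the proof}
Outside a bounded number of scales, one term $H_j$ dominates $H$. Where $\Gamma$ is large and nearly maximal, a rescaling of $(f,\xi)$ is close to an exact solution of $\xi=\partial H_j(f)$. We show that the only such solution with the relevant growth is $f=b\zeta^{1/(j-1)}$, $\xi=b'\zeta$. Near this solution, convexity forces the circular means of $\log|\xi/\zeta|$ to increase with the radius, up to a summable error. So $\Gamma$ cannot double as $r$ decreases through a range in which $H_j$ dominates.

\subsection{Two lemmas}

\begin{lemma}\label{holder}
Let $H$ be a smooth convex function on $\C$, and let $f,\xi\in\A$ satisfy $|f|,|\xi|\le C_1$ for $|\zeta|\le2R$. For $|x|\le C_1$ assume that $|\partial H(x)|\le C_1$ and that $H^x(X):=H(x+X)-H(x)-dH_x(X)$ satisfies
\[
\max_{|X|=\tau}H^x(X)\ge\tau^l/C_1\qquad(0<\tau\le1).
\]
Assume that $\mathcal R=\xi-\partial H(f)$ is $\alpha$-H\"older on $[-2R,2R]$ with constant $C_1$, where $0<\alpha<1$. Then $|f'(\zeta)|\le C(\im\zeta)^{\alpha/l-1}$ for $|\zeta|\le R$, with $C=C(C_1,R,l,\alpha)$. If $\mathcal R=0$, one may take $\alpha=1$.
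\end{lemma}

\begin{proof}
Let $\zeta_0=t_0+iy$ with $y$ small, and put $x=f(\zeta_0)$. Let $\varpi$ be the harmonic measure at $\zeta_0$ of the half-disc of radius $2R$. It is dominated by the Poisson kernel on the diameter and has mass $O(y)$ on the arc. The function $(f-x)(\xi-\partial H(x)-\mathcal R(t_0))$ vanishes at $\zeta_0$. On the diameter its real part is at least $\frac12H^x(f-x)-C|\mathcal R-\mathcal R(t_0)|$. Hence
\[
\int H^x(f-x)\,d\varpi\le\varepsilon:=Cy^\alpha.
\]
Let $\tau=(C_1\varepsilon)^{1/l}$, and let $\tau u$, $|u|=1$, maximize $H^x$ on the circle of radius $\tau$. There the gradient of $H^x$ is radial, of length at least $\varepsilon/\tau$. By convexity, $\re(\bar uX)\le\tau+\tau H^x(X)/\varepsilon$ for all $X$. So $\re(\bar u(f-x))$ is a difference of two nonnegative harmonic functions, each at most $2\tau$ at $\zeta_0$. Harnack's inequality gives $|f'(\zeta_0)|\le8\tau/y$.
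\end{proof}

A convex homogeneous polynomial $H\not\equiv0$ of degree $j\ge2$ on $\C$ is nonnegative and even, and $H^{1/j}$ is a seminorm. It satisfies
\begin{equation}\label{det}
\im(\overline{X_1}X_2)\;\im\big(\partial H(X_1)\overline{\partial H(X_2)}\big)\ge0\qquad(X_1,X_2\in\C).
\end{equation}
Indeed, four times the left side is the determinant of the matrix $(dH_{X_i}(X_k))$. Its entries satisfy $|dH_{X_i}(X_k)|\le jH(X_i)^{1-1/j}H(X_k)^{1/j}$, and the diagonal entries are $jH(X_i)$.

\begin{lemma}\label{liouville}
Let $H$ be such a polynomial, with $\max_{|X|=1}H=1$. Let $f,\xi\in\A$ satisfy $f(0)=0$, $f\not\equiv0$, $\xi=\partial H(f)$ on $\R$, and $|f|^{j-1}+|\xi|\lesssim1+|\zeta|$. Then $f=b\zeta^{1/(j-1)}$ and $\xi=b'\zeta$. If $j>2$, then $|b'|=c_j|b|^{j-1}$, where $c_j>0$ depends only on $j$.
\end{lemma}

\begin{proof}
If $j=2$, write $H=\re(a_1X^2)+a_2|X|^2$, where $a_2\ge|a_1|$. On $\R$ we have $\xi-a_1f=a_2\bar f$. So $f$ and $\xi$ extend by reflection to entire functions of linear growth, and we are done. Now let $j\ge4$.

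{\sl Step 1: $\mathcal P=\xi'f-(j-1)\xi f'$ is constant.} Put $G=\xi f$, so that $2\re G=jH(f)$ on $\R$. For real $\tau$, convexity shows that
\[
\Theta_\tau(\zeta)=G(\zeta+\tau)-G(\zeta)-j\,\xi(\zeta)\big(f(\zeta+\tau)-f(\zeta)\big)
\]
has nonnegative real part on $\R$. It has growth of order $j/(j-1)<2$, and $\Theta_\tau(iy)=o(y)$ as $y\to\infty$ by the Cauchy estimates. Apply the Phragm\'en--Lindel\"of principle to $-\re\Theta_\tau-\varepsilon\im\zeta$, first in the two quadrants and then in $\HH$. This gives $\re\Theta_\tau\ge0$ in $\HH$. Since $\Theta_\tau/\tau\to\mathcal P$ as $\tau\to0$ from either side, $\re\mathcal P=0$.

{\sl Step 2: $\mathcal P=0$.} By Lemma \ref{holder}, $f$ is $1/j$-H\"older near $0$. So $\xi=O(|\zeta|^{1-1/j})$ near $0$, first on $\R$ and then in $\HH$ by the maximum principle. Thus $G=O(|\zeta|)$. Near $0$, the function $\re G$ differs by $O(\im\zeta)$ from the Poisson integral of its nonnegative values on $[-1,1]$. Hence $\int_{-1}^1H(f)t^{-2}dt<\infty$.

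The functions $r^{-1/j}f(r\zeta)$ are locally equicontinuous as $r\to0$. By the last estimate, each limit maps $\R$ into $\{H=0\}$, which is contained in a real line. So the limit is entire and $O(|\zeta|^{1/j})$, hence zero. Therefore $f(iy)=o(y^{1/j})$ and $f'(iy)=o(y^{1/j-1})$, and $\mathcal P(iy)\to0$ as $y\to0$.

{\sl Step 3.} We now have $\xi=uf^{j-1}$ for a constant $u$. So $f(\R)$ lies in the set $\{\partial H(X)=uX^{j-1}\}$. As $H$ is not harmonic and $f\not\equiv0$, this set is a nonempty finite union of lines through $0$. The image of $f$ meets a complementary sector, say $\{\theta_1<\arg X<\theta_1+\vartheta\}$. Let $v$ equal $\im(e^{-i\theta_1}X)^{\pi/\vartheta}$ in this sector and $0$ elsewhere. Then $v\circ f\not\equiv0$ is nonnegative and subharmonic, and vanishes on $\R$. So it cannot have sublinear growth, and $\vartheta\le\pi/(j-1)$.

Let $X_1,X_2$ be the unit vectors on the edges of the sector. We have $u\ne0$, since otherwise $H$ would vanish on two lines, hence identically. Now \eqref{det} says that $\sin\vartheta\,\sin((j-1)\vartheta)\le0$. Therefore $\vartheta=\pi/(j-1)$ and $\partial H(X_1)=\partial H(-X_2)$. So $H$ is affine on the segment from $X_1$ to $-X_2$. Being a nonnegative polynomial, it is constant on the line through these points. By convexity $H=(\re cX)^j$, with $|c|=1$.

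Thus $\xi/c=\frac j2(\re cf)^{j-1}$ is real on $\R$, and reflection gives $\xi=b'\zeta$. Hence $f=b\zeta^{1/(j-1)}$. Finally $\re cf(1)=-\re cf(-1)$ forces $|\re cb|=|b|\sin(\vartheta/2)$, so $c_j=\frac j2\sin^{j-1}(\vartheta/2)$.
\end{proof}

\subsection{The proof of Proposition \ref{bounded}}
Call $r$ {\sl critical} if $\Gamma(r)\ge\Gamma^*(r)/2$. In the next lemma the data $f,\xi,H$ may vary with $k$.

\begin{lemma}\label{compact}
Let $r_k$ be critical with $\Gamma(r_k)\to\infty$, and let $s_k=S(r_k)$. Then a subsequence of
\[
f_k(\zeta)=\frac{f(r_k\zeta)}{s_k},\qquad\xi_k(\zeta)=\frac{\xi(r_k\zeta)}{\Lambda(s_k)},\qquad H^{(k)}(X)=\frac{H(s_kX)}{s_k\Lambda(s_k)}
\]
converges, the first two locally uniformly on $\overline\HH$ and the third in $C^\infty_{\rm loc}$. The limits satisfy $\xi_\infty=\partial H^{(\infty)}(f_\infty)$ on $\R$, and $\max_{|\zeta|\le1}|f_\infty|=1$. If $\Lambda_js_k^{j-1}/\Lambda(s_k)\to1$, then they satisfy the hypotheses of Lemma \ref{liouville}.
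\end{lemma}

\begin{proof}
We have $r_k\to0$, hence $s_k\to0$. As $\Lambda(s_k)\gtrsim s_k^{m-1}$, the terms of $H^{(k)}$ of order above $m$ tend to $0$. So a subsequence converges to a nonzero convex polynomial of degree between $2$ and $m$. By Taylor's formula, the assumptions on $H$ in Lemma \ref{holder} hold locally uniformly for large $k$, with $l=m$.

Since $r_k$ is critical,
\[
\Lambda(s_k|f_k(\zeta)|)\le2\max(1,|\zeta|)\Lambda(s_k).
\]
This bounds $f_k$ locally, and it gives the required growth of $f_\infty$ in the homogeneous case. With \eqref{R} it also gives $|\xi_k(t)|\lesssim1+|t|$ on $\R$. The maximum principle for $\xi_k/(\zeta+i)$ extends this to $\HH$.

On bounded intervals the error $\mathcal R(r_kt)/\Lambda(s_k)$ is $O(r_k^{q-1})$, and its $C^{1/m}$ seminorm is $O(r_k^{1/m-1})$. By interpolation it is bounded in $C^\alpha$ for some fixed $\alpha>0$. Lemma \ref{holder} shows that the $f_k$ are locally equicontinuous on $\overline\HH$. Then so are the $\xi_k$, first on $\R$ and hence on $\overline\HH$. The Arzel\`a--Ascoli theorem finishes the proof.
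\end{proof}

In particular there are uniform constants $L\ge2$ and $A$ such that
\begin{equation}\label{half}
S(r/L)\le S(r)/2\qquad\text{if $r$ is critical and $\Gamma(r)\ge A$.}
\end{equation}
For $\Lambda_j\ne0$ put
\[
\varepsilon_j(s)=\sum_{l\ne j}\frac{\Lambda_l}{\Lambda_j}s^{l-j},\qquad J_j=\{s>0:\varepsilon_j(s)\le\varepsilon\}.
\]
The set $J_j$ is an interval, because $\varepsilon_j$ is convex in $\log s$.

\begin{lemma}\label{noloss}
If $\varepsilon$ is small enough and $A$ is large enough, the following holds. Suppose that $r_1<r_2$, that $\Gamma(r_1)=\Gamma^*(r_1)\ge A$, and that $S(r_1),S(r_2)\in J_j$. Then $\Gamma(r_2)>\Gamma(r_1)/2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $j$ fixed, $\varepsilon\to0$ and $A\to\infty$. The symbol $o(1)$ refers to this sequence. We may take $r_2$ to be the first radius after $r_1$ at which $\Gamma=\Gamma(r_1)/2$. Then every $r\in[r_1,r_2]$ is critical and has $S(r)\in J_j$. By Lemmas \ref{compact} and \ref{liouville}, $j$ is even. Moreover, uniformly in such $r$, the rescaling at $r$ is within $o(1)$, on $|\zeta|\le2$, of a solution from Lemma \ref{liouville} with $|b|=1$.

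In particular $S(2r)/S(r)=2^{1/(j-1)}+o(1)$. So $S(r)\lesssim(r/r')^cS(r')$ for $r_1\le r\le r'\le r_2$, with $c>0$ fixed. Put $\sigma(r)=\varepsilon_j(S(r))+S(r)+r^{q-1}$. Estimating each term from the appropriate endpoint, we get
\begin{equation}\label{sum}
\int_{r_1}^{r_2}\sigma(r)\frac{dr}r\lesssim\sigma(r_1)+\sigma(r_2)=o(1).
\end{equation}
By \eqref{R}, Taylor's formula and $\Gamma\ge1$,
\begin{equation}\label{approx}
\xi(\pm r)=\partial H_j(f(\pm r))+O\big(\sigma(r)\Lambda(S(r))\big).
\end{equation}

Suppose first that $j>2$, and put $\Xi=\xi/\zeta$. On the half-circle of radius $r$ we have $|\Xi|=(c_j+o(1))\Gamma(r)$, and $\arg\Xi$ varies by $o(1)$. The convexity of $H$ on $|X|=S(r)$ shows that the Hessian of $H_j$ on the unit circle is at least $-C\sigma(r)\Lambda_j$. So $H_j+C\sigma(r)\Lambda_j|X|^j$ is convex, and it may replace $H_j$ in \eqref{approx}. Apply \eqref{det} to this polynomial at $f(r)$ and $f(-r)$. The first factor is positive, because the angle from $f(r)$ to $f(-r)$ is $\pi/(j-1)+o(1)$. Therefore
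\[
r^2\im\big(\overline{\Xi(r)}\,\Xi(-r)\big)=\im\big(\xi(r)\overline{\xi(-r)}\big)\ge-C\sigma(r)\,r^2\Gamma(r)^2,
\]
and hence
\begin{equation}\label{arg}
\arg\Xi(-r)-\arg\Xi(r)\ge-C\sigma(r).
\end{equation}

If $j=2$, write $H_2=\re(a_1X^2)+a_2|X|^2$. Then $a_2\approx\Lambda_2$, by the convexity of $H$. This time put $\Xi=f\,(\xi-a_1f)/\zeta^2$. On the half-circle, $\Xi=(1+o(1))a_2\Lambda_2^{-2}\Gamma(r)^2$. By \eqref{approx}, $\arg\Xi(\pm r)=O(\sigma(r))$. So \eqref{arg} holds again.

In both cases $\Xi$ has no zeros in the half-annulus. The Cauchy--Riemann equations, \eqref{arg} and \eqref{sum} give
\[
\int_0^\pi\log\frac{|\Xi(r_2e^{i\theta})|}{|\Xi(r_1e^{i\theta})|}\,d\theta=\int_{r_1}^{r_2}\big(\arg\Xi(-r)-\arg\Xi(r)\big)\frac{dr}r\ge-o(1).
\]
Thus $\Gamma(r_2)\ge(1-o(1))\Gamma(r_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Fix $\varepsilon$, $A$ and $L$ as in \eqref{half} and Lemma \ref{noloss}. If $s$ lies in no $J_j$, then the largest term of $\Lambda(s)$ is at most $m/\varepsilon$ times some other term. So all such $s$ lie in at most $m^2$ intervals of the form $[s',ms'/\varepsilon]$.

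The function $\Gamma$ is continuous and tends to $0$ at infinity. Suppose that it takes the value $AL^{k_0}$. For $0\le k\le k_0$, let $r_k$ be the largest radius with $\Gamma(r_k)=AL^k$. Then $\Gamma(r_k)=\Gamma^*(r_k)$ and $r_{k+1}<r_k$. Since $r\Gamma(r)$ is nondecreasing, $r_{k+1}\le r_k/L$. So $S(r_{k+1})\le S(r_k)/2$ by \eqref{half}.

Each exceptional interval therefore contains a bounded number of the points $S(r_k)$. By Lemma \ref{noloss}, each $J_j$ contains at most one. Hence $k_0$ is uniformly bounded.
\end{proof}

\section{Examples}

We prove Theorem \ref{thm3}. We first show how a homogeneous solution of $\xi=\partial H(f)$ leads to a domain with $g_C<g_K$.

\begin{proposition}\label{glue}
Let $H\ge0$ be a convex polynomial on $\C^{n-1}$ such that $H(0)=0$ and $e^{-2H}$ is concave near $0$. Let $f^0,\xi^0\in\A$ satisfy $\xi^0=\partial H(f^0)$ on $\R$, and suppose that their components are constant multiples of positive powers of $\zeta$. Suppose that $f^0_1=c\zeta^\gamma$ with $c\ne0$ and $0<\gamma<1$. Then there is a smoothly bounded pseudoconvex domain $D$ which near $p=(0,1)$ is the convex set $\{(z,w):|w|<e^{-H(z)}\}$, and which has sequences as in Theorem \ref{thm3} with $\kappa=1-\gamma$.
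\end{proposition}

\begin{proof}
{\sl The disc.} Let $\zeta(\lambda)$ map $\triangle$ conformally onto a smoothly bounded subdomain of $\HH$, with $\zeta(1)=0$, and with $\zeta$ real on the arc $I=\{|\lambda|=1,\ |\arg\lambda|\le3\}$. For small $s>0$ put
\[
f=f^0(s\zeta),\quad\xi=\xi^0(s\zeta),\quad\Pi=\int_0^{s\zeta}\xi^0\cdot df^0,\quad g=\lambda e^{-2\Pi},\quad\varphi=(f,g).
\]
As $s\to0$, the functions $f,\xi,\Pi$ tend to $0$ uniformly on $\overline\triangle$, and in $C^\infty$ away from $1$. On $I$ we have $2\re\Pi=H(f)$. For $\lambda\in b\triangle$ consider the real covector
\[
\alpha_\lambda=2|g(\lambda)|^2\re\big(2\xi(\lambda)\cdot dz+dw/g(\lambda)\big).
\]
By the definition of $g$, it annihilates the tangent to $\varphi(b\triangle)$ for $\lambda\ne1$.

{\sl A convex domain.} Choose a ball $B=\{\|z\|<2r_1\}$ on which $e^{-2H}$ is concave. On $B\times\C$ let
\[
\rho_0=|w|^2-e^{-2H(z)}+\vartheta(\|z\|^2),
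\]
where $\vartheta$ is smooth, convex and nondecreasing, zero near $0$, and $\vartheta(r_1^2)\ge3$. Then $\rho_0$ is convex. For $\lambda\in I$ we have $\rho_0=0$ and $d\rho_0=\alpha_\lambda$ at $\varphi(\lambda)$. We now arrange this on the rest of the circle.

Take a cutoff function $\chi(w)$ supported in $\{|\arg w|>1,\ 3/4<|w|<5/4\}$, and a second one $\chi_1(w)$ supported in the interior of $\{\chi=1\}$. Choose them so that $\chi_1=1$ near $\{|w|=1,\ |\arg w|\ge2\}$. For small $s$ there is a smooth map $w\mapsto\Theta(w)\in b\triangle$ near the support of $\chi$, which is $C^\infty$-close to $w/|w|$ and satisfies $\Theta(g(\lambda))=\lambda$ for $\lambda\in b\triangle$. With $x=(z,w)$, put
\begin{align*}
\varrho&=-\rho_0(\varphi(\Theta))+\big(\alpha_\Theta-(d\rho_0)_{\varphi(\Theta)}\big)(x-\varphi(\Theta)),\\
\rho&=\rho_0+b\,\chi^2\|z-f(\Theta)\|^2+\chi_1\varrho.
\end{align*}
Since $\alpha_\lambda$ annihilates the tangent to the curve, $\rho=0$ and $d\rho=\alpha_\lambda$ at $\varphi(\lambda)$ for all $\lambda\in b\triangle$.

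The Hessian of $\chi^2\|z-f(\Theta)\|^2$ is at least $\frac12\chi^2\|dz\|^2-C|dw|^2$. So for a small fixed $b>0$, the first two terms of $\rho$ have Hessian at least $|dw|^2+\frac b2\chi^2\|dz\|^2$. The third term is supported where $\chi=1$ and tends to $0$ in $C^2$ with $s$. Thus for small $s$, the set $W=\{\rho<0\}\Subset B\times\C$ is a smoothly bounded convex domain. By the maximum principle it contains $\varphi(\triangle)$.

For $x\in W$ and $\lambda\in b\triangle$ we have $\alpha_\lambda(x-\varphi(\lambda))<0$. This says that $\re(G/\lambda)<0$, where
\[
G(x,\lambda)=2\lambda\,\xi(\lambda)\cdot(z-f(\lambda))+we^{2\Pi(\lambda)}-\lambda.
\]
So $G(x,\cdot)$ has exactly one zero $F(x)\in\triangle$, and $F\circ\varphi=\mathrm{id}$. By Rouch\'e's theorem $F$ extends holomorphically to $B\times\{|w|<3/4\}$. On both sets $F\to w$ uniformly as $s\to0$.

{\sl The domain $D$.} Put $u=-\log|2F|$. Where $\rho$ and $u$ are both close to $0$, $|w|$ is close to $1/2$, so $\rho(0,w)$ is close to $-3/4$. There, convexity bounds $\|d_z\rho\|$ from below, while $du$ is close to $-d\log|w|$. So $d\rho$ and $du$ are independent at such points. A sufficiently fine regularized maximum of $\rho$ and $u$ therefore defines a smoothly bounded pseudoconvex open subset of $W\cap\{|F|>1/2\}$, which agrees with $W$ near $p$.

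Let $\mathbb A=\{1/2<|\lambda|<1\}$. On $\varphi(\mathbb A)$ the functions $\rho$ and $u$ are negative and are never both close to $0$. So our open set contains $\varphi(\mathbb A)$. Let $D$ be the component that contains it. The maps $\varphi:\mathbb A\to D$ and $F:D\to\mathbb A$ exhibit the annulus as a retract of $D$. On an annulus the Carath\'eodory metric is strictly smaller than the Kobayashi metric. Hence $g_C<g_K$ in $D$ at $x=\varphi(r)$, $v=\varphi'(r)$, for $1/2<r<1$.

Finally, $\varphi$ is a complex geodesic of $W$. So $\delta(x)\approx1-r$ by \eqref{dist}, which holds in every smoothly bounded convex domain. The Schwarz lemma for a supporting half-space then gives $\|v_N\|\lesssim1$. On the other hand $\|v\|\ge|f_1'(r)|\approx(1-r)^{\gamma-1}$. Letting $r\to1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Take $H=(\im z_1)^m+\sum_{k>1}|z_k|^2$, $\gamma=1/(m-1)$ and $f^0=((-i\zeta)^\gamma,0,\dots,0)$. On $\R$, $(\im f_1^0(t))^{m-1}$ is a constant multiple of $t$. So we may take $\xi^0=(c\zeta,0,\dots,0)$ for a suitable $c$. Since $2(dH)^2\le\Hess H$ near $0$, Proposition \ref{glue} applies.

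(ii) Use real coordinates $Z_1=(X_1,Y_1)$ and $Z_2=(X_2,Y_2)$ on $\R^4$, with weights $1$ and $2$ respectively. Consider
\begin{gather*}
\mathcal M=Y_1^{m-4}(X_1Y_1-2Y_2)^2-5Y_1^{m-2}X_2,\qquad\mathcal D=(|Z_1|^4+|Z_2|^2)^{m/4},\\
H_0=AY_1^m+\mathcal M+2\varepsilon\mathcal D.
\end{gather*}
These polynomials are weighted homogeneous of degree $m$. They are invariant under $(Y_1,Y_2)\mapsto(-Y_1,-Y_2)$ and under $Z_1\mapsto-Z_1$. At $P=(1,1,1,1)$ we have $\mathcal M_{X_1}=-2$, $\mathcal M_{X_2}=-5$ and $\mathcal M_{Y_2}=4$. Fix $\varepsilon>0$ so small that, for every $A$,
\begin{equation}\label{signs}
(H_0)_{X_1}(P)<0,\qquad\big((H_0)_{X_2}+t(H_0)_{Y_2}\big)(P)<0\quad(0\le t\le1).
\end{equation}

On $\{\mathcal D=1\}$ we have
\begin{equation}\label{hess}
\Hess\mathcal D\gtrsim|Z_1|^2|dZ_1|^2+|dZ_2|^2,
\end{equation}
and $\Hess\mathcal M=O(Y_1^6)$. So $\mathcal M+\varepsilon\mathcal D$ has nonnegative Hessian there when $|Y_1|$ is small. On the rest of $\{\mathcal D=1\}$ its Hessian is positive definite on the hyperplane $dY_1=0$, because $\mathcal M$ is convex for fixed $Y_1$. By compactness and homogeneity, $H_0-\varepsilon\mathcal D$ is convex for large $A$. Fix such an $A$.

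For small $\beta>0$ put
\[
\gamma=\frac1{m-1+\beta},\qquad a=\frac{\pi\gamma}2,\qquad t_l=\frac{\tan((l-1+\beta)a)}{\tan(la)}\quad(l=1,2).
\]
Then $0<t_2<1$, and $t_1\to0$ as $\beta\to0$. By \eqref{signs}, for small $\beta$ there are $c_1,c_2>0$ such that $H=H_0+c_1X_1^m+c_2X_2^{m/2}$ satisfies
\begin{equation}\label{match}
H_{X_l}(P)+t_lH_{Y_l}(P)=0\qquad(l=1,2).
\end{equation}
Identify $\R^4$ with $\C^2$ by $z_l=X_l\cos(la)+iY_l\sin(la)$. Then $P=(e^{ia},e^{2ia})$ and $H(\bar z)=H(z)$. Since $(m-l)a=\pi/2-(l-1+\beta)a$, equation \eqref{match} says that
\[
\frac{\partial H}{\partial z_l}(P)=b_le^{i(m-l)a}\quad\text{with $b_l$ real.}
\]
Let $\sigma=(-i\zeta)^\gamma$, which has argument $\pm a$ on $\R\setminus\{0\}$. By homogeneity and symmetry,
\[
f^0=(\sigma,\sigma^2),\qquad\xi^0=(b_1\sigma^{m-1},b_2\sigma^{m-2})
\]
satisfy $\xi^0=\partial H(f^0)$ on $\R$.

The polynomial $H-\varepsilon\mathcal D$ is convex and vanishes to second order at $0$. So $H\ge\varepsilon\mathcal D$, and the type at $p$ is $m$. As $H$ is even in $Z_1$, \eqref{hess} gives $(dH)^2\lesssim\Hess H$ on $\{\mathcal D=1\}$. By homogeneity $(dH)^2\lesssim\mathcal D\,\Hess H$ everywhere, so $e^{-2H}$ is concave near $0$. Proposition \ref{glue} applies, with $\kappa=1-\gamma>(m-2)/(m-1)$.
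\end{proof}

\end{document}
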